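\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Component groups in arbitrary characteristic]{Component groups of
unipotent centralizers in arbitrary characteristic}
\author{Claude}
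\date{Autonomous unpublished manuscript}

\begin{abstract}
McNinch and Sommers used pseudo-Levi subgroups to parametrize the conjugacy
classes in the component groups $A(u)$ of unipotent centralizers in a reductive
group, assuming that the characteristic $p$ is good. We remove this assumption.
In general their parameters account for exactly the $p$-regular classes, and one
obtains all classes on replacing distinguished unipotent elements by
\emph{distinguished pairs}. The proof involves no case-checking, and it applies to
the stabilizers for any action of any linear algebraic group.

We then count the distinguished pairs by means of relative Weyl groups, and list
them for every simple group. This makes the parametrization combinatorial in
every characteristic.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $G$
be a connected reductive group over $k$. We place no restriction on $p$. For a
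unipotent element $u\in G$, put $A(u)=A_G(u)=C_G(u)/C_G^o(u)$. A \emph{pair} in
$G$ will mean a couple $(u,x)$ with $u$ unipotent and $x\in A(u)$. We often regard
$x$ as a subset of $C_G(u)$.

Our aim is to classify the pairs up to conjugacy. For good $p$ this was done by
McNinch and Sommers \cite[Theorem 1]{MS}, following the work of Sommers \cite{So}
on complex adjoint groups; see also Premet \cite{Pr}. Their parameters are the
triples $(L,tZ^o,u)$, where $L$ is a pseudo-Levi subgroup (the connected
centralizer of a semisimple element) with center $Z$, the coset $tZ^o\in Z/Z^o$
satisfies $C_G^o(tZ^o)=L$, and $u$ is a distinguished unipotent element of $L$.
In bad characteristic these triples do not suffice, since an element of $A(u)$
need not have a semisimple representative. The groups $A(u)$ are then known from
case-by-case calculations \cite{He,Mi,Spa,LS}, but we know of no analogue of the
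theorem of \cite{MS}.

Let $L$ be a connected reductive group with center $Z$. We call a pair $(u,y)$ in
$L$ \emph{distinguished} if the semisimple part of every element of the coset
$y\subset C_L(u)$ lies in $Z^o$. Thus $(u,1)$ is distinguished precisely when $u$
is distinguished in the usual sense. Consider the quadruples
\begin{equation}\label{eq:quad}
(L,tZ^o,u,y),
\end{equation}
where $L$ is a pseudo-Levi subgroup of $G$ with center $Z$, the coset
$tZ^o\in Z/Z^o$ satisfies $C_G^o(tZ^o)=L$, and $(u,y)$ is a distinguished pair in
$L$.

\begin{theorem}\label{thm:main}
Let $G$ be connected and reductive, in any characteristic.
\begin{enumerate}
\item The map
\[
(L,tZ^o,u,y)\mapsto (u,x),\qquad x=ty\,C_G^o(u),
\]
induces a bijection from the $G$-classes of quadruples \eqref{eq:quad} to the
$G$-classes of pairs in $G$. More precisely, the quadruples with a given image
$(u,x)$ form a single orbit under $C_G^o(u)$.
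\item We have $y=1$ if and only if $p$ does not divide the order of $x$. Hence
the triples $(L,tZ^o,u)$ parametrize exactly the $p$-regular classes.
\item We have $y=1$ for all quadruples if and only if $p$ is good for $G$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{sec:proof}. For good $p$ the theorem specializes to
that of \cite{MS}, and (3) shows that their hypothesis was necessary for their
statement.

\begin{rem}
In \S\ref{sec:simple} we list the distinguished pairs in all simple groups. For
example, a group of type $E_8$ has $39$, $21$ and $16$ classes of them for $p=2$,
$3$ and $5$, against $11$ in good characteristic. Theorem \ref{thm:main} then
becomes a parametrization by orbits of the Weyl group (Theorem \ref{thm:comb}).
For simple adjoint $G$ it can be read from the extended Dynkin diagram (Corollary
\ref{cor:adjoint}).
\end{rem}

\begin{rem}
The proof in \cite{MS} relies on the Springer isomorphism, on associated
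cocharacters, and on Levi decompositions of centralizers. We use none of these.
Instead we prove a conjugacy theorem valid in every linear algebraic group
(Proposition \ref{prop:cartan}). As a result there is a version of Theorem
\ref{thm:main} for disconnected groups and arbitrary actions (Theorem
\ref{thm:general}). For reductive groups, closely related conjugacy theorems go
back to the Cartan subgroups of Segal \cite{Se} and Mohrdieck \cite{Mo}, and to
Lusztig \cite[\S1]{L03}. Our density argument is adapted from the classical one
for Cartan subgroups of connected groups.
\end{rem}

\begin{rem}
The proofs of Theorem \ref{thm:main}(1),(2) and of the counting formula in
Theorem \ref{thm:count} are uniform. The lists in \S\ref{sec:simple} are not: they
use the known structure of centralizers \cite{LS} and the classification of
cuspidal local systems. We have no uniform labeling of distinguished pairs
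comparable to the labeling of distinguished classes by parabolic subgroups in good
characteristic. Nor do we give a rule for the $G$-class of $u$ in terms of its
$L$-class; for exceptional groups such data may be found in \cite{La}.
\end{rem}

\section{Linear algebraic groups}\label{sec:prelim}

All groups, including centralizers and stabilizers, carry their reduced
structure. Let $H$ be a linear algebraic group over $k$. We write $g=g_sg_u$ for
the Jordan decomposition of $g\in H$, and $X_s=\{g_s\mid g\in X\}$ for
$X\subset H$.

An element of a finite group is a \emph{$p$-element} if its order is a power of
$p$, and is \emph{$p$-regular} if its order is not divisible by $p$. When $p=0$,
the only $p$-element is $1$ and every element is $p$-regular. The map
$H\to H/H^o$ takes unipotent elements to $p$-elements and semisimple elements to
$p$-regular ones.

We shall use the following facts from \cite[9.1, 10.6, \S11]{Bor}.
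\begin{enumerate}
\item[(A)] If $s\in H$ is semisimple, then $\Lie C_H(s)$ is the space of fixed
points of $\Ad s$ on $\Lie H$.
\item[(B)] If $H$ is connected, each semisimple element lies in a maximal torus,
and $g\in C_H^o(g_s)$ for each $g\in H$.
\item[(C)] Let $B$ be a Borel subgroup of $H^o$ and $T$ a maximal torus of $B$.
Each component of $H$ contains an element normalizing both $B$ and $T$. Such an
element centralizes $T$ if it lies in $H^o$.
\end{enumerate}

A \emph{toral coset} in $H$ is a subset $\sigma=tS$, where $S$ is a torus and $t$
is a semisimple element centralizing $S$. The elements of $\sigma$ are semisimple
and commute with each other, and $\sigma$ determines $S$.

\begin{lem}\label{lem:generic}
Each toral coset $\sigma\subset H$ contains an element $t$ with
$C_H(t)=C_H(\sigma)$.
\end{lem}

\begin{proof}
Take a faithful representation of $H$ and decompose it into common eigenspaces
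for $\sigma$. The eigenvalues are distinct regular functions on the irreducible
variety $\sigma$, so they take distinct values at some $t\in\sigma$. An element
commuting with $t$ preserves each of the eigenspaces, and hence commutes with
$\sigma$.
\end{proof}

\section{Cartan cosets}\label{sec:cartan}

Call a subset $X\subset H$ a \emph{Cartan coset} if $X_s$ is a toral coset and $X$
is a connected component of $C_H(X_s)$. The Cartan cosets contained in $H^o$ are
the Cartan subgroups of $H^o$.

\begin{lem}\label{lem:exist}
Let $D$ be a component of $H$. Choose $g\in D$ and a torus $S\subset H$
centralized by $g$, with $\dim S$ as large as possible among all such choices. Put
$\sigma=g_sS$ and $K=C_H(\sigma)$. Then $X=gK^o$ is a Cartan coset contained in
$D$, and $X_s=\sigma$.
\end{lem}

\begin{proof}
Note that $g\in K$, and that $g_s$ and $S$ are central in $K$. Since $gS\subset X$,
we have $\sigma\subset X_s$. Any element of $X$ has the form $g_sa$ with
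$a\in g_uK^o$, and its semisimple part is $g_sa_s$. So we must prove that $s=a_s$
lies in $S$.

The image of $a$ in $K/K^o$ is a $p$-element. Hence $s\in K^o$ and
$a_u\in g_uK^o$. By (B), $s$ lies in a maximal torus $T$ of $K^o$, and $T$
contains the central torus $S$. Put $C=C_K^o(s)$, and choose a Borel subgroup $B$
of $C$ containing $T$. By (C), applied to $C_K(s)$, some $w\in a_uC$ normalizes $B$
and $T$. Since $a_u$ is unipotent, $w^q\in C$ for some power $q$ of $p$ (take $q=1$
if $p=0$). By (C) again, $w^q$ centralizes $T$.

Consider the homomorphism
\[
\nu:T\to T,\qquad \nu(z)=\prod_{i=0}^{q-1}w^izw^{-i}.
\]
Its image is a torus centralized by $w$. Thus the torus $\nu(T)S$ is centralized
by the element $g_sw$ of $D$, and the maximality of $\dim S$ gives
$\nu(T)\subset S$. Since $w$ commutes with $s$, we get $s^q=\nu(s)\in S$. The torus
$T/S$ has no element of order $p$, so $s\in S$.
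\end{proof}

\begin{lem}\label{lem:unique}
Two Cartan cosets contained in the same component $D$ of $H$ are conjugate under
$H^o$.
\end{lem}

\begin{proof}
Let $X\subset D$ be a Cartan coset and put $K=C_H(X_s)$. For $g\in X$, the
generalized $1$-eigenspace of $\Ad g$ on $\Lie H$ is $\Lie C_H(g_s)$ by (A), and it
contains $\Lie K$. The set
\[
X'=\{g\in X\mid C_H^o(g_s)=K^o\}
\]
therefore consists of those $g$ for which $1$ has multiplicity exactly $\dim K$ as
an eigenvalue of $\Ad g$. So $X'$ is open in $X$. It is non-empty by Lemma
\ref{lem:generic}.

Let $g\in X'$, and consider the morphism $H^o\times X'\to D$ given by
$(h,z)\mapsto hzh^{-1}$. After left translation by $g^{-1}$, its differential at
$(1,g)$ becomes
\[
\Lie H\oplus\Lie K\to\Lie H,\qquad (\xi,\eta)\mapsto(\Ad g^{-1}-1)\xi+\eta .
\]
This is surjective, since $1$ is not an eigenvalue of $\Ad g$ on $\Lie H/\Lie K$.
Hence the union of the $H^o$-conjugates of $X'$ contains a dense open subset of
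$D$.

The same holds for a second Cartan coset $X_1\subset D$. As $D$ is irreducible, we
may replace $X_1$ by an $H^o$-conjugate and find an element $g\in X'\cap X_1'$.
Then $X=gC_H^o(g_s)=X_1$.
\end{proof}

\begin{prop}\label{prop:cartan}
Let $H$ be a linear algebraic group and $D$ a component of $H$. The Cartan cosets
contained in $D$ form a single orbit under $H^o$. Let $X$ be one of them, and put
$\sigma=X_s$.
\begin{enumerate}
\item $\dim\sigma$ is the largest dimension of a torus of $H$ centralized by an
element of $D$.
\item $D$ is a $p$-regular element of $H/H^o$ if and only if
$X=\sigma C_H^o(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion and (1) follow from Lemmas \ref{lem:exist} and
\ref{lem:unique}. If $X=\sigma C_H^o(\sigma)$, then $D$ contains semisimple
elements and so is $p$-regular. Conversely, if $D$ is $p$-regular then $g_s\in D$
for all $g\in D$, and we may take $g$ semisimple in Lemma \ref{lem:exist}. The
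resulting Cartan coset has the required form, and hence so do its conjugates.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:dictionary}
Let $u\in G$ be unipotent and put $H=C_G(u)$. Then $(L,tZ^o,u,y)\mapsto ty$ is a
bijection from the quadruples with third entry $u$ to the Cartan cosets of $H$.
\end{lem}

\begin{proof}
Given a quadruple, put $\sigma=tZ^o$ and $X=ty$. Then $\sigma$ is a toral coset in
$H$, and $C_H^o(\sigma)=C_L^o(u)$. So $X$ is a component of $C_H(\sigma)$. The
coset $y$ is stable under multiplication by $Z^o$, and $y_s\subset Z^o$. Thus
$y_s=Z^o$ and $X_s=\sigma$, so that $X$ is a Cartan coset. From $X$ we recover
$\sigma$, then $L=C_G^o(\sigma)$, and then $y=t^{-1}X$. This proves injectivity.

Now let $X$ be any Cartan coset of $H$, and write $X_s=\sigma=tS$. By Lemma
\ref{lem:generic} we may choose $t$ with $C_G(t)=C_G(\sigma)$. Then
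$L=C_G^o(\sigma)$ is a pseudo-Levi subgroup; let $Z$ be its center. If
$v\in C_G(t)$ is unipotent, then (B) shows that $t$ and $tv$ lie in $L$, so
$v\in L$. It follows that $\sigma\subset L$, that $u\in L$, and that $g_u\in L$
for each $g\in X$. Consequently $X\subset C_L(u)$, and $X$ is a coset of
$C_H^o(\sigma)=C_L^o(u)$.

Since $\sigma$ centralizes $L$, we have $t\in Z$ and $S\subset Z^o$. On the other
hand $Z^o\subset C_L^o(u)$. So for $g\in X$ we have $gZ^o\subset X$, whence
$g_sZ^o\subset\sigma$. Therefore $S=Z^o$. The coset $y=t^{-1}X$ satisfies
$y_s=Z^o$, and $(L,tZ^o,u,y)$ is a quadruple with $ty=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the bijection of Lemma \ref{lem:dictionary}, the quadruples with image
$(u,x)$ correspond to the Cartan cosets of $C_G(u)$ contained in $x$. These form a
single $C_G^o(u)$-orbit by Proposition \ref{prop:cartan}. Since the map in (1) is
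$G$-equivariant, (1) follows. The condition $y=1$ says that
$ty=tZ^o\cdot C_L^o(u)$, so (2) follows from Proposition \ref{prop:cartan}(2).

If $p$ is good, every unipotent element of $C_G(u)$ lies in $C_G^o(u)$; see
\cite[III.3.15]{SS} or \cite[\S5]{MS}. Then every element of $A(u)$ is
$p$-regular. If $p$ is bad and $u$ is regular, then $u\notin C_G^o(u)$ by
\cite[4.12]{Spr}, so the image of $u$ in $A(u)$ is a non-trivial $p$-element. Thus
(3) follows from (2).
\end{proof}

Only Lemma \ref{lem:dictionary} used anything about $G$ or its action on unipotent
elements. In general we have the following.

\begin{theorem}\label{thm:general}
Let a linear algebraic group $H$ act on a variety $V$. Consider the triples
$(\sigma,v,X)$, where $\sigma$ is a toral coset in $H$ fixing $v\in V$, and $X$ is
a component of the stabilizer $C_H(\sigma)_v$ with $X_s=\sigma$. The map
$(\sigma,v,X)\mapsto(v,XH_v^o)$ induces a bijection from the $H$-orbits of such
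triples to the $H$-orbits of couples $(v,x)$ with $x\in H_v/H_v^o$.

The orbits with $x$ $p$-regular correspond bijectively to the $H$-orbits of
couples $(tS,v)$, where $tS$ is a toral coset fixing $v$ and $S$ is a maximal torus
of $C_H(tS)_v$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:cartan} to the groups $H_v$. For the last assertion,
let $\sigma=tS$ and $K=C_H(\sigma)_v$. Then $(tK^o)_s=t(K^o)_s$, and by (B) this
equals $\sigma$ exactly when the central torus $S$ is a maximal torus of $K$.
\end{proof}

\begin{rem}
This covers nilpotent elements of Lie algebras, of their duals and of graded Lie
algebras, as well as unipotent elements of disconnected groups. For instance,
suppose that $H^o$ is reductive, and that $p$ is good for $H^o$ and does not divide
$[H:H^o]$. Then all elements of $A_H(u)$ are $p$-regular, so the couples $(tS,u)$
parametrize all the classes.
\end{rem}

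\section{Elliptic pairs and relative Weyl groups}\label{sec:count}

If $M$ is a Levi subgroup of $G$, a pair $(u,x)$ in $M$ determines the pair
$(u,xC_G^o(u))$ in $G$. A pair in $G$ is \emph{elliptic} if it does not arise in
this way from a proper Levi subgroup.

\begin{lem}\label{lem:elliptic}
The image of $(L,tZ^o,u,y)$ is elliptic if and only if $Z^o=Z^o(G)$.
\end{lem}

\begin{proof}
If $Z^o\ne Z^o(G)$, the image comes from the proper Levi subgroup $C_G(Z^o)$.
Conversely, if the image $(u,x)$ comes from a proper Levi subgroup $M$, then some
element of $x$ centralizes the torus $Z^o(M)\subset C_G(u)$. Proposition
\ref{prop:cartan}(1) gives $\dim Z^o\ge\dim Z^o(M)>\dim Z^o(G)$.
\end{proof}

\emph{For the rest of this section, $p>0$.} There are finitely many unipotent
classes \cite{L76}, so the classes of pairs are unchanged by an extension of $k$.
We may therefore take $k=\overline{\mathbf F}_p$. Fix a prime $\ell\neq p$.

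We recall the generalized Springer correspondence, which holds in every
characteristic \cite[6.5, 8.3, 9.2]{L84}. A cuspidal datum $c$ consists of a Levi
subgroup $M_c$ and a cuspidal local system on a unipotent class of $M_c$. Put
$W_c=N_G(M_c)/M_c$. The simple $G$-equivariant perverse $\Ql$-sheaves on the
unipotent variety of $G$ are indexed as $K_{c,E}$, where $c$ runs over the cuspidal
data up to conjugacy and $E$ over the irreducible representations of $W_c$. The
indexing is compatible with parabolic induction. Namely, let $P=MU$ be a parabolic
subgroup with Levi factor $M$, and let $K^M_{c,E'}$ be a simple object for $M$, so
that $E'$ is a representation of $W_c^M=N_M(M_c)/M_c$. Then $\ind_PK^M_{c,E'}$ is
the direct sum of the $K_{c,E}$, each taken with the multiplicity of $E'$ in
$E|_{W_c^M}$.

An element of $W_c$ is \emph{elliptic} if every subtorus of $Z^o(M_c)$ that it
fixes pointwise is central in $G$. Equivalently, it lies in no $W_c^M$ with
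$M\supset M_c$ a proper Levi subgroup of $G$.

\begin{theorem}\label{thm:count}
The number of $G$-classes of elliptic pairs is the sum, over the $G$-classes of
cuspidal data $c$, of the number of elliptic conjugacy classes of $W_c$.
\end{theorem}

Over the complex numbers, the link between elliptic elements of $A(u)$ and of the
Weyl group is due to Reeder \cite{Re}.

Let $\FF(G)$ be the space of $G$-invariant $\Ql$-valued functions on the set of
pairs. An equivariant complex $K$ on the unipotent variety defines an element
$f_K\in\FF(G)$ by
\[
f_K(u,x)=\sum_i(-1)^i\tr(x,\mathcal H^i(K)_u).
\]
The functions $f_{K_{c,E}}$ form a basis of $\FF(G)$, by triangularity with respect
to the closure order. For $P=MU$, let $\res_P$ denote the parabolic restriction
functor that is left adjoint to $\ind_P$. The stalk of $\res_PK$ at $u\in M$ is
$R\Gamma_c(uU,K)$.

\begin{lem}\label{lem:naive}
For each pair $(u,x)$ in $M$ we have $f_{\res_PK}(u,x)=f_K(u,xC_G^o(u))$.
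\end{lem}

\begin{proof}
Both sides are additive in $K$. So we may assume that $K$ is the extension by zero
of an irreducible equivariant local system on the class $\OO$ of some $u'\in G$.
Let $Y$ be the inverse image of $uU\cap\OO$ in $G/C_G^o(u')$, and let $Y_u$ be the
finite (possibly empty) fiber over $u$. The group $C_M(u)\times A(u')$ acts on $Y$
and on $Y_u$. The cohomology groups of the two stalks to be compared are obtained
from $H_c^*(Y)$ and $H_c^*(Y_u)$ by taking the multiplicity space of one and the
same representation of $A(u')$. It is thus enough to prove that each
$h\in C_M(u)\times A(u')$ has the same Lefschetz number $\Lambda$ on $Y$ and on
$Y_u$. Note that $h$ has finite order, by our choice of $k$.

Choose $z\in Z^o(M)$ of prime order, dividing neither $p$ nor the order of $h$,
such that no root of $U$ is trivial on $z$. Then $u$ is the only fixed point of $z$
on $uU$. As $z$ lies in the connected group $Z^o(M)$, it acts trivially on
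$H_c^*(Y)$ and on $Y_u$. In particular $Y^z=Y_u$. The fixed point formula
\cite[Theorem 3.2]{DL} now gives
\[
\Lambda(h,Y)=\Lambda(hz,Y)=\Lambda(h_u,Y^{h_sz})
=\Lambda(h_u,Y_u^{h_s})=\Lambda(h,Y_u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $K=K_{c,E}$. We first recall why $\res_PK$ is a semisimple perverse sheaf. By
Braden's theorems on hyperbolic localization \cite{Br}, it is pure, and its Verdier
dual is the restriction of the dual of $K$ for the opposite parabolic subgroup.
Induction preserves perversity, so by adjunction $\res_PK$ has no perverse
cohomology in positive degrees. By duality it has none in negative degrees. Being
perverse and pure, it is semisimple. Its multiplicities are then given by
\[
\Hom(\res_PK,K^M_{c',E'})=\Hom(K,\ind_PK^M_{c',E'}).
\]

Identify $\FF(G)$ with the direct sum of the spaces of class functions on the
groups $W_c$, by sending $f_{K_{c,E}}$ to the character of $E$, and do likewise for
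$M$. The preceding paragraph and Lemma \ref{lem:naive} show that the pull-back map
$\FF(G)\to\FF(M)$ is given by restricting class functions to the subgroups
$W_{c'}^M$, where $c'$ runs over the cuspidal data of $M$.

Intersect the kernels of these maps over all proper Levi subgroups $M$. On one side
we obtain the functions supported on elliptic pairs. On the other we obtain the
class functions supported on elliptic elements. The theorem follows on comparing
dimensions.
\end{proof}

\section{Distinguished pairs in simple groups}\label{sec:simple}

We return to arbitrary $k$.

\begin{lem}\label{lem:criterion}
Let $G$ be semisimple, let $(u,y)$ be a pair in $G$, and put $C=C_G(u)$. Then
$(u,y)$ is distinguished if and only if $y$ is a $p$-element, $C^o$ is solvable,
and $y$ has finitely many fixed points on the torus $C^o/R_u(C^o)$.
\end{lem}

\begin{proof}
The pair is distinguished when $y$ consists of unipotent elements. This condition
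is unaffected if we replace $C$ by $C/R_u(C^o)$, so we may suppose $C^o$ reductive.

Suppose that $y$ consists of unipotent elements. Then $y$ is a $p$-element. By (C),
some $g\in y$ normalizes a Borel subgroup $B$ of $C^o$ and a maximal torus
$T\subset B$. If $g$ centralized a non-trivial torus $S\subset T$, then
$gS\subset y$ would contain non-unipotent elements. So $C_T(g)$ is finite. But $g$
fixes the sum of the positive coroots, and hence $C^o=T$.

Conversely, if the three conditions hold, then $C^o$ is a torus $T$ and $y$
contains a unipotent element $g$. The endomorphism $z\mapsto g^{-1}zgz^{-1}$ of $T$
has finite kernel, so it is surjective. Hence every element of $y=gT$ is conjugate
to $g$.
\end{proof}

The distinguished pairs in a reductive group $L$ are the same as those in
$L/Z^o(L)$. An isogeny of semisimple groups is bijective on unipotent elements, and
it induces surjections of the groups $A(u)$ whose kernels are central and consist
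of $p$-regular elements. These surjections are bijective on $p$-elements. By Lemma
\ref{lem:criterion}, the classes of distinguished pairs are therefore invariant
under isogeny. They are clearly compatible with direct products, so it suffices to
treat one group of each simple type.

If $p$ is good, and in particular in type $A$, then $y=1$ by Theorem
\ref{thm:main}(3). The distinguished pairs are then just the distinguished classes
of the Bala--Carter--Pommerening theorem. There remain the types $B$, $C$, $D$ with
$p=2$, and the exceptional types. For $p=2$ the groups of types $B_n$ and $C_n$ are
isogenous, so we may omit $B_n$.

Let $p=2$, let $\dim V=2n$, and let $H$ be $\Sp(V)$ or $\Or(V)$. We recall the
following from \cite{He} and \cite[Chapter 6, especially Theorem 6.21]{LS}. The
unipotent classes of $H$ correspond to the orthogonal decompositions
\begin{equation}\label{eq:hess}
V=\sum_iW(m_i)^{a_i}+\sum_jV(2k_j)^{b_j},
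\end{equation}
with the $m_i$ distinct, the $k_j$ distinct, and $b_j\in\{1,2\}$. Here $u$ has one
Jordan block of size $2k$ on $V(2k)$, while $W(m)$ is the sum of two totally
singular Jordan blocks of size $m$. Put $I_i=\Or_{2a_i}$ if $m_i$ is odd, neither
of $m_i\pm1$ is one of the $2k_j$, and (in the symplectic case) $m_i>1$. Otherwise
put $I_i=\Sp_{2a_i}$. Let $r$ be the number of orthogonal factors $I_i$. Let $b$ be
the number of maximal strings of consecutive integers in the set $\{k_j\}$, where
in the symplectic case a string containing $1$ is not counted. Then
\[
C_H^o(u)/R_u(C_H^o(u))\simeq\prod_iI_i^o,\qquad A_H(u)\simeq(\Z/2)^{r+b}.
\]

Call a partition $\lambda$ of $2n$ \emph{admissible} if each part has multiplicity
at most $2$, each odd part has multiplicity exactly $2$, and no two parts differ by
$1$. Let $u_\lambda$ be given by \eqref{eq:hess}, with a summand $V(2k)$ for each
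even part $2k$ and a summand $W(m)$ for each odd couple $m,m$. Write $b(\lambda)$
for the corresponding number $b$.

\begin{prop}\label{prop:classical}
Let $p=2$.
\begin{enumerate}
\item The elements $u$ occurring in distinguished pairs of $\Sp_{2n}$ are the
conjugates of the $u_\lambda$, with $\lambda$ admissible and having no part equal
to $1$. Each $u_\lambda$ occurs in $2^{b(\lambda)}$ classes of such pairs.
\item The elements $u$ occurring in distinguished pairs of $\SO_{2n}$, $n\ge4$, are
conjugates of the $u_\lambda$, with $\lambda$ admissible and having an even number
of parts. If $\lambda$ has an even part, $u_\lambda$ occurs in $2^{b(\lambda)-1}$
classes of such pairs. Otherwise it occurs in one class if $n$ is even, and in none
if $n$ is odd. Each of these classes is stable under $\Or_{2n}$.
\end{enumerate}
In both cases the relevant $y$ are those which act by inversion on the torus
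$C^o(u)/R_u(C^o(u))$.
\end{prop}

\begin{proof}
The group $C_H^o(u)$ is solvable exactly when every $I_i$ is $\Or_2$. This means
that $u=u_\lambda$ with $\lambda$ admissible, and that $1$ is not a part in the
symplectic case. Assume this. A maximal torus $S$ of $C_H(u)$ has dimension $r$. We
may take it to act on each $W(m_i)$ with two opposite weights of multiplicity
$m_i$, and trivially on the other summands. Since the $m_i$ are distinct, the
normalizer of $S$ in $C_H(u)$ acts on $S$ by sign changes. Every sign change
occurs: an element of the centralizer of $u$ on $W(m_i)$ exchanges the two weight
spaces there. Only the total sign change has finitely many fixed points, and it is
induced by exactly $2^b$ elements of the abelian $2$-group $A_H(u)$. Lemma
\ref{lem:criterion} now gives (1).

Let $H=\Or(V)$. A unipotent element lies in $\SO(V)$ if and only if it has an even
number of Jordan blocks. Suppose $\lambda$ has an even part $2k$. Let $v$ act as
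$u$ on one summand $V(2k)$ and trivially on the others. Then $v$ centralizes $u$
and $S$, and $v\notin\SO(V)$. Multiplication by $v$ permutes our $2^b$ elements, so
exactly half of them lie in $A_{\SO(V)}(u)$. If $\lambda$ has no even part, then
$b=0$, and our one element exchanges two complementary totally singular subspaces
of dimension $n$. It lies in $\SO(V)$ if and only if $n$ is even.

Finally, $C_H(u)\not\subset\SO(V)$, since it contains either an element $v$ as
above or an element exchanging the two weight spaces in a single $W(m)$ with $m$
odd. So the $H$-class of $u$ is one $\SO(V)$-class. As $A_H(u)$ is abelian, the
classes of pairs are $H$-stable.
\end{proof}

For exceptional groups we use the names of unipotent classes in \cite{LS}. Table
\ref{tab:A} records the groups $A(u)$ in the adjoint group, for the classes which
are named after a distinguished class in characteristic $0$. These classes are
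distinguished for all $p$. They are listed by decreasing dimension, and an integer
$m$ stands for a cyclic group of order $m$. The data are taken from
\cite[Tables 22.1.1--22.1.5]{LS}; see also \cite{Spa}.

\begin{table}[ht]
\[
\begin{array}{cc|l|c}
G&p&A(u)&d(G)\\ \hline
G_2&2&2,\ S_3&4\\
G_2&3&3,\ 2&5\\
F_4&2&4,\ 2,\ \Dih_8,\ S_3&15\\
F_4&3&3,\ 2,\ 2,\ S_4&7\\
E_6&2&2,\ 1,\ 2&5\\
E_6&3&3,\ 1,\ 2&6\\
E_7&2&4,\ 2,\ 2,\ 2,\ 1,\ S_3&16\\
E_7&3&3,\ 1,\ 1,\ 2,\ 2,\ S_3&9\\
E_8&2&4,\ 4,\ 2,\ 2\times2,\ 2,\ 2,\ \Dih_8,\ S_3\times2,\ S_3,\ S_3,\ S_5&39\\
E_8&3&3,\ 3,\ 1,\ 6,\ 2,\ 2,\ 2,\ S_3,\ S_3,\ 2,\ S_5&21\\
E_8&5&5,\ 1,\ 1,\ 2,\ 2,\ 2,\ 2,\ S_3,\ S_3,\ S_3,\ S_5&16
\end{array}
\]
\caption{Component groups, and the number $d(G)$ of classes of distinguished
pairs.}\label{tab:A}
\end{table}

\begin{prop}\label{prop:exceptional}
Let $G$ be adjoint of exceptional type, with $p$ bad. Up to conjugacy, the
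distinguished pairs in $G$ are the following.
\begin{enumerate}
\item[(a)] The pairs $(u,y)$ with $u$ in a class of Table \ref{tab:A} and $y$ any
$p$-element of $A(u)$.
\item[(b)] The pairs $(u,1)$ with $u$ in one of the following classes, for which
$\dim C_G(u)$ is shown in brackets:
\[
\begin{array}{ll}
G_2,\ p=3:&\tilde A_1\ [6];\\
F_4,\ p=2:&C_3(a_1)\ [14],\quad \tilde A_2A_1\ [16];\\
E_8,\ p=2:&D_7(a_1)\ [26],\quad D_5A_2\ [34];\\
E_8,\ p=3:&A_7\ [30].
\end{array}
\]
\item[(c)] One pair $(u,y)$, with $y$ of order $p$, for each of the following
non-distinguished classes:
\[
\begin{array}{ll}
E_6,\ p=3:&D_4(a_1);\\
E_7,\ p=2:&E_6(a_1),\quad A_6,\quad A_4A_1;\\
E_8,\ p=2:&D_7(a_2),\quad E_6(a_1)A_1.
\end{array}
\]
\end{enumerate}
Their number is the entry $d(G)$ of Table \ref{tab:A}.
\end{prop}

\begin{proof}
We first check that these pairs are distinguished. In (a) and (b) the group
$C_G^o(u)$ is unipotent by the tables of \cite{LS}, so Lemma \ref{lem:criterion}
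applies. In (c) the same tables show that $C_G^o(u)$ is solvable, and that $A(u)$
is $S_3$ in type $E_6$ and has order $2$ otherwise. Let $S$ be a maximal torus of
$C_G(u)$. Then $M=C_G(S)$ is a Levi subgroup with $Z^o(M)=S$, in which $u$ is
distinguished. In types $E_7$ and $E_8$, a representative $n$ of the element $-1$
of the Weyl group normalizes $M$ and inverts $S$. In type $E_6$, the group $M$ has
type $D_4$, and $N_G(M)/M$ acts on $S$ as a Weyl group of type $A_2$. Here we let
$n$ represent an element of order $3$. In each case $n$ has finitely many fixed
points on $S$. It also preserves the $M$-class of $u$: in a factor of type $A$,
$D_4$ or $E_6$ this class is regular or subregular, and in type $D_7$ we use
Proposition \ref{prop:classical}(2). Multiplying $n$ by an element of $M$, we may
suppose $n\in C_G(u)$. Its image $y\in A(u)$ has order $p$, and $(u,y)$ is
distinguished by Lemma \ref{lem:criterion}.

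Counting classes of $p$-elements, we find that the list contains the number of
classes shown in Table \ref{tab:A}. To see that it is complete, we compute the true
number $d(G)$ independently.

By Theorem \ref{thm:main} and Lemma \ref{lem:elliptic}, the classes of elliptic
pairs correspond to the classes of semisimple elements $t$ with $C_G^o(t)$
semisimple, together with a distinguished pair in $C_G^o(t)$. By
\cite[Theorem 5.1]{Bon}, the classes of such $t\neq1$ correspond to the nodes of
the extended Dynkin diagram, up to its symmetries, whose coefficient in the highest
root is greater than $1$ and prime to $p$. The type of $C_G^o(t)$ is found by
deleting the node. Moreover $C_G(t)$ is connected, except for $3A_2$ in $E_6$ and
for $A_7$ and $2A_3A_1$ in $E_7$; in these cases $C_G^o(t)$ has just one class of
distinguished pairs. So the number of classes of elliptic pairs is
\begin{equation}\label{eq:recursion}
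e(G)=d(G)+\sum_{t\ne1}d(C_G^o(t)).
\end{equation}

Theorem \ref{thm:count} computes $e(G)$. The groups $W_c$ are given in
\cite[\S15]{L84} and \cite{Spa}. They are listed in Table \ref{tab:count}, where
the number after the semicolon counts the data with $M_c=G$. The Weyl groups of
types $A_m$, $B_2$, $B_3$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have respectively
$1$, $2$, $3$, $3$, $9$, $5$, $12$, $30$ elliptic classes \cite{GP}. In good
characteristic the groups of types $A_m$, $B_4$, $C_3$, $D_5$, $D_6$, $D_8$, $E_6$,
$E_7$ have respectively $1$, $2$, $2$, $2$, $3$, $5$, $3$, $6$ distinguished
classes. The only factors of a $C_G^o(t)$, $t\ne 1$, for which $p$ is bad occur in
$E_8$. They are $E_6$ for $p=2$ and $E_7$ for $p=3$, and these are dealt with in
earlier rows. Row by row, \eqref{eq:recursion} gives the values of $d(G)$ in Table
\ref{tab:A}.
\end{proof}

\begin{table}[ht]
\small
\[
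\begin{array}{cc|l|c|l|l}
G&p&W_c&e(G)&C_G^o(t),\ t\neq1&\sum d(C_G^o(t))\\ \hline
G_2&2&G_2;\,2&5&A_2&1\\
G_2&3&G_2;\,3&6&2A_1&1\\
F_4&2&F_4,B_2;\,5&16&2A_2&1\\
F_4&3&F_4;\,3&12&B_4,\ C_3A_1,\ A_3A_1&2+2+1\\
E_6&2&E_6,A_2;\,0&6&3A_2&1\\
E_6&3&E_6;\,2&7&A_5A_1&1\\
E_7&2&E_7,B_3;\,2&17&A_5A_2&1\\
E_7&3&E_7,A_1,A_1;\,0&14&D_6A_1,\ A_7,\ 2A_3A_1&3+1+1\\
E_8&2&E_8,F_4,A_1,A_1;\,5&46&E_6A_2,\ A_8,\ 2A_4&5+1+1\\
E_8&3&E_8,G_2,G_2;\,3&39&E_7A_1,\ D_8,\ D_5A_3,&9+5+2\\
&&&&A_7A_1,\ 2A_4&{}+1+1\\
E_8&5&E_8;\,5&35&E_7A_1,\ D_8,\ E_6A_2,\ D_5A_3,&6+5+3+2\\
&&&&A_8,\ A_7A_1,\ A_5A_2A_1&{}+1+1+1
\end{array}
\]
\caption{The terms of \eqref{eq:recursion}.}\label{tab:count}
\end{table}

\begin{cor}\label{cor:aut}
An automorphism of a simple adjoint algebraic group fixes each class of
distinguished pairs.
\end{cor}

\begin{proof}
Outer automorphisms exist only in types $A_n$, $D_n$ and $E_6$. In type $A_n$ there
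is just one class. In type $D_n$ the classes are stable under $\Or_{2n}$. This is
Proposition \ref{prop:classical}(2) if $p=2$, and otherwise it holds because the
distinguished classes correspond to the partitions of $2n$ into distinct odd parts.
There remain $D_4$ and $E_6$. In these groups the classes of the elements $u$ which
occur have pairwise different dimensions. (For $D_4$ with $p=2$ the partitions are
$(6,2)$, $(4,4)$ and $(3,3,1,1)$.) Given $u$, the class of $y$ is determined by its
order, unless $u$ is regular in $E_6$ and $p=3$. In that case $y$ is the image of a
power of $u$, and is fixed by any automorphism fixing $u$.
\end{proof}

\section{The combinatorial parametrization}\label{sec:comb}

For an irreducible root system $R'$, let $\Delta(R')$ be the set of classes of
distinguished pairs in an adjoint group of type $R'$ over $k$. By Corollary
\ref{cor:aut}, two choices of the group give canonically the same set. It was
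described explicitly in \S\ref{sec:simple}. For a general root system $R'$, let
$\Delta(R')$ be the product of these sets over the irreducible components.

Fix a maximal torus $T$ of $G$, with root system $R$ and Weyl group $W$. A
\emph{layer} is a connected component $\sigma$ of $\bigcap_{\alpha\in R'}\ker\alpha$
for some subset $R'\subset R$. Put $R_\sigma=\{\alpha\in R\mid\alpha(\sigma)=1\}$.
The group $W$ acts on the couples $(\sigma,\delta)$ with
$\delta\in\Delta(R_\sigma)$; it carries the label of a component of $R_\sigma$ to
the same label on the image of that component.

\begin{theorem}\label{thm:comb}
In every characteristic, the $G$-classes of pairs in $G$ are in bijection with the
$W$-orbits of couples $(\sigma,\delta)$, where $\sigma$ is a layer and
$\delta\in\Delta(R_\sigma)$.
\end{theorem}

\begin{proof}
For a layer $\sigma$, the group $L_\sigma=C_G^o(\sigma)$ has root system
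$R_\sigma$ \cite[II.4.1]{SS}. It is a pseudo-Levi subgroup by Lemma
\ref{lem:generic}, and $\sigma$ is a component of its center
$\bigcap_{\alpha\in R_\sigma}\ker\alpha$. Conversely, if a quadruple
\eqref{eq:quad} has $T\subset L$, then $\sigma=tZ^o$ is a layer and $L=L_\sigma$.
The $L$-class of $(u,y)$ is an element of $\Delta(R_\sigma)$.

Every quadruple is conjugate to one with $T\subset L$. By the conjugacy of maximal
tori in $L$, two such quadruples are $G$-conjugate if and only if an element of
$N_G(T)$ carries the first to an $L$-conjugate of the second. By Corollary
\ref{cor:aut}, $N_G(T)$ acts on the couples $(\sigma,\delta)$ through the action of
$W$ described above. Now apply Theorem \ref{thm:main}.
\end{proof}

Finally let $G$ be simple and adjoint. Let $\tilde S$ be the set of nodes of the
extended Dynkin diagram, viewed as roots. Let $a_\alpha$ be the coefficients of the
highest root, with $a_\alpha=1$ at the additional node. For $J\subsetneq\tilde S$,
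put $R_J=\Z J\cap R$ and $d_J=\gcd(a_\alpha\mid\alpha\in\tilde S\setminus J)$.

\begin{cor}\label{cor:adjoint}
Let $G$ be simple and adjoint. The $G$-classes of pairs are in bijection with the
couples $(R_J,\delta)$, taken up to $W$-conjugacy, where $J\subsetneq\tilde S$,
the characteristic does not divide $d_J$, and $\delta\in\Delta(R_J)$.
\end{cor}

\begin{proof}
By \cite[\S2]{ACE}, which extends \cite[\S\S9,10]{MS} to bad characteristic, the
root systems $R_\sigma$ are the $W$-conjugates of the $R_J$ with $p\nmid d_J$.
Moreover, if $Z$ is the center of the pseudo-Levi subgroup with root system $R_J$,
then $Z/Z^o$ is cyclic of order $d_J$, and the layers with $R_\sigma=R_J$ are its
generators. By Theorem \ref{thm:comb}, it suffices to show that the stabilizer of
$(R_J,\delta)$ in $W$ is transitive on these generators.

There is nothing to prove if $d_J\le2$. Otherwise $G$ is exceptional, and the shape
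of the extended diagram shows that $R_J$ has at most one component not of type $A$.
Hence the stabilizer of $R_J$ fixes $\delta$. This stabilizer is transitive on the
generators by \cite[Propositions 7 and 8]{So}.
\end{proof}

\begin{rem}
As a check, take $G=E_8$ and $p=2$. Proposition \ref{prop:classical} gives
$|\Delta(D_n)|=4,4,8,10$ for $n=4,5,6,7$. Of the $41$ classes of Levi subgroups,
$29$ have only factors of type $A$, three have a factor $D_4$, three a factor
$D_5$, and two a factor $E_6$. The others are $D_6$, $D_7$, $E_7$ and $E_8$. The
remaining $R_J$ with $d_J$ odd are $3A_2$, $3A_2A_1$, $A_5A_2$, $A_8$, $2A_4$ and
$E_6A_2$. Corollary \ref{cor:adjoint} therefore yields
\[
(29+3\cdot4+3\cdot4+2\cdot5+8+10+16+39)+(5\cdot 1+5)=146
\]
classes of pairs. This agrees with the number $112+25+2\cdot2+5$ of irreducible
equivariant local systems in \cite{Spa}.
\end{rem}

\end{document}
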